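\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[A supermartingale for directed polymers]
{A majorizing supermartingale for directed polymers in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Comets and Vargas that the quenched
free energy of the one-dimensional directed polymer is strictly below the
annealed one, at every finite temperature and for a general environment.
We smooth the point-to-point partition function with an exponential kernel,
take the square root and sum over space. The result contracts in mean at each
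time step, by a Taylor expansion and the Cauchy--Schwarz inequality.
No cascade, coarse graining or change of measure is needed, and the bound
obtained has the correct order $\beta^4$ at high temperature.
\end{abstract}

\maketitle

{\footnotesize
\noindent{\bf Short Title.} A supermartingale for directed polymers

\noindent{\bf Key words and phrases.} Directed polymers, free energy,
very strong disorder, fractional moments, supermartingale.

\noindent{\bf MSC 2020 subject classifications.} Primary 60K35;
secondary 60K37, 82B44
\par}

\section{Introduction}

Denote by $P$ the law of the simple random walk $(\omega_n)_{n\geq 0}$ on
$\Z^d$ with $\omega_0=0$. The environment is a field
$(\eta(n,x))_{n\geq 1,\,x\in\Z^d}$ of real random variables, i.i.d.\ under a
second probability measure $Q$. Expectations are written $P[\,\cdot\,]$ and
$Q[\,\cdot\,]$. We assume that $\eta(1,0)$ is not almost surely constant and
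that
$$
\lambda(\beta)=\ln Q[e^{\beta\eta(1,0)}]<\infty
\qquad\text{for all }\beta\in\R .
$$
At inverse temperature $\beta\geq 0$, the normalized partition function and
the free energy of the directed polymer are
\begin{equation}\label{def:p}
W_n=P\Big[\exp\Big(\beta\sum_{j=1}^n\eta(j,\omega_j)-n\lambda(\beta)\Big)\Big],
\qquad
p(\beta)=\lim_{n\to\infty}\frac1n\ln W_n .
\end{equation}
The limit is deterministic, and the convergence takes place almost surely and
in $L^1(Q)$ \cite[Proposition 2.5]{CSY}. For some $\beta_c\in[0,\infty]$, the
function $p$ vanishes for $\beta\leq\beta_c$ and is negative for
$\beta>\beta_c$ \cite[Theorem 3.2]{CY}. In the second regime the endpoint of
the polymer is localized \cite[Corollary 2.2]{CSY}. This note contains a new
proof of the following result.

\begin{theorem}\label{mainth}
Let $d=1$. Then $p(\beta)<0$ for every $\beta>0$, that is, $\beta_c=0$.
Moreover, $\limsup_{\beta\downarrow0}\beta^{-4}p(\beta)<0$.
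\end{theorem}

The first assertion is the main theorem of Comets and Vargas \cite{CV}, and
the second is due to Lacoin \cite{La}. The exponent $4$ is optimal: Nakashima
\cite{Na} obtained $p(\beta)\sim-\beta^4/6$ for a large class of environments
of unit variance.

The proof in \cite{CV} has two parts. A comparison with multiplicative
cascades shows that $p(\beta)<0$ as soon as $Q[\sum_x w_m(x)^\theta]<1$ for
some $m\geq 1$ and $\theta\in(0,1)$, where $w_m(x)$ is the contribution to
$W_m$ of the paths ending at $x$. This criterion is then checked by quoting the
estimate of Comets, Shiga and Yoshida \cite[Lemma 4.1]{CSY}, by which
$Q[W_m^\theta]$ is exponentially small in $m^{1/3}$. The shortest earlier
argument we know is in \cite[Section 2]{La}, written for a gaussian
environment. It keeps the cascade criterion, and checks it by changing the law
of the environment in a space-time box and controlling the paths that leave the
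box. The order $\beta^4$ is reached in \cite[Section 3]{La} by a coarse
graining, with one change of measure for each coarse-grained trajectory. This
scheme has since become the standard one; see the review \cite{Zy}, and
\cite{BCT} for a recent version.

All these arguments cut time into long blocks, estimate one block, and glue the
blocks together. Here we look at a single time step. For a small $\eps>0$,
consider
$$
\Phi(w_n)=\sum_{x\in\Z}\Big(\sum_{y\in\Z}e^{-2\eps|x-y|}\,w_n(y)\Big)^{1/2}
\;\geq\; \sqrt{W_n}.
$$
Whatever the shape of $w_n$, a step of the walk increases $\Phi$ by a fraction
of order at most $\eps^2$, while a layer of the environment decreases it in
mean by a fraction of order at least $\eps$. Exponential decay follows.
The proof is self-contained: from the literature we need only the existence of
the limit in (\ref{def:p}).

Several ingredients have antecedents. The fact that a fractional moment
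decreases at a rate given by an overlap, which is lemma \ref{lem:root} below,
is the basis of the estimate of \cite{CSY} quoted above. Arguments of this kind
also appear in Carmona and Hu \cite{CH} and, for linear particle systems, in
Liggett \cite[Chapter IX]{Li}. In \cite{CSY} the overlap is bounded from below
by confining the polymer to one box. That box has to grow with time, which is
why the decay obtained is not exponential. Summing fractional powers over space
comes from \cite{CV}, whose quantity $\sum_x w_n(x)^{1/2}$ is the limit of
$\Phi(w_n)$ as $\eps\to\infty$. Our length $1/\eps$ is of order $\beta^{-2}$
for small $\beta$, like the width of the cells in \cite{La}. What we believe to
be new is the smoothed functional $\Phi$, together with its contraction in one
step.

\section{Notations and preliminaries}

From now on $d=1$ and $\beta>0$. All sums run over $\Z$. Put
$$
\xi_n(x)=e^{\beta\eta(n,x)-\lambda(\beta)},\qquad
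w_n(x)=P\Big[\prod_{j=1}^n\xi_j(\omega_j)\,{\bf 1}_{\omega_n=x}\Big],
$$
so that $W_n=\sum_x w_n(x)$ and $w_0={\bf 1}_{\{0\}}$. Decomposing according to
the last step of the walk, we get
\begin{equation}\label{eq:rec}
w_{n+1}=\xi_{n+1}\,Tw_n,\qquad\text{where}\quad
Tf(x)=\frac{f(x-1)+f(x+1)}2
\end{equation}
and functions are multiplied pointwise. We abbreviate $\xi_1$ to $\xi$.

\subsection{The square root of a weighted sum}

Let $m_j=Q[(\xi(0)-1)^j]$. By our assumptions $m_1=0$, $0<m_2<\infty$ and
$|m_3|<\infty$. Hence the constant
\begin{equation}\label{def:c}
c=c(\beta)=\sup_{0<t\leq1}\Big(\frac{t\,m_2}{8}-\frac{t^2|m_3|}{16}\Big)
\end{equation}
is strictly positive.

\begin{lemma}\label{lem:root}
Let $(a_y)_{y\in\Z}$ be nonnegative and finitely supported, with
$A=\sum_y a_y>0$. Then
$$
Q\Big[\Big(\sum_y a_y\,\xi(y)\Big)^{1/2}\Big]
\leq A^{1/2}-c\,A^{-3/2}\sum_y a_y^2 .
$$
\end{lemma}

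\begin{proof}
By homogeneity we may take $A=1$. Let $U=\sum_y a_y(\xi(y)-1)>-1$. The square
root is concave and its fourth derivative is negative, so for $0<t\leq1$,
$$
\sqrt{1+U}-1\;\leq\;\frac{\sqrt{1+tU}-1}{t}
\;\leq\;\frac U2-\frac{t\,U^2}8+\frac{t^2U^3}{16}.
$$
We have $Q[U]=0$ and, by independence, $Q[U^2]=m_2\sum_y a_y^2$ and
$Q[U^3]=m_3\sum_y a_y^3\leq|m_3|\sum_y a_y^2$. Take expectations and optimize
over $t$.
\end{proof}

The case of a single nonzero $a_y$ shows that $c\leq1$.

\subsection{The smoothed functional}

Fix $\eps\in(0,1]$. Throughout, $f:\Z\to[0,\infty)$ denotes a function with
finite nonempty support. Define
$$
h_f(x)=\Big(\sum_y e^{-2\eps|x-y|}f(y)\Big)^{1/2},\qquad
\Phi(f)=\sum_x h_f(x).
$$
The function $h_f$ is positive and decays exponentially, so
$0<\Phi(f)<\infty$. Since $h_f\geq\sqrt f$,
\begin{equation}\label{eq:major}
\Phi(f)\geq\Big(\sum_x f(x)\Big)^{1/2}.
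\end{equation}
By the triangle inequality, $h_f$ varies slowly: for all $x,y\in\Z$,
\begin{equation}\label{eq:slow}
e^{-\eps|x-y|}\,h_f(y)\leq h_f(x)\leq e^{\eps|x-y|}\,h_f(y).
\end{equation}
Finally, for $s>0$ the geometric series $S(s)=\sum_x e^{-s|x|}=\coth(s/2)$
satisfies $2/s\leq S(s)\leq1+2/s$. In particular,
\begin{equation}\label{eq:S}
S(\eps)\leq\frac3\eps,\qquad S(7\eps)\geq\frac2{7\eps}.
\end{equation}

\section{Majorizing polymers with a supermartingale}

We examine the effect on $\Phi$ of the two operations in (\ref{eq:rec}),
starting with the step of the walk.

\begin{lemma}\label{lem:walk}
For every $f$, we have $\Phi(Tf)\leq e^{\eps^2}\Phi(f)$.
\end{lemma}

\begin{proof}
Let $K(x)=e^{-2\eps|x|}$. Then $TK(x)=\cosh(2\eps)K(x)$ for $x\neq0$, and
$TK(0)\leq K(0)$. As $\cosh(2\eps)\leq e^{2\eps^2}$, we obtain
$$
h_{Tf}^2=K*(Tf)=(TK)*f\leq e^{2\eps^2}h_f^2 .
$$
Take square roots and sum over $\Z$.
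\end{proof}

The gain from the environment is of first order in $\eps$.

\begin{lemma}\label{lem:env}
For every $f$, we have $Q[\Phi(\xi f)]\leq(1-c\,\eps/32)\,\Phi(f)$.
\end{lemma}

\begin{proof}
Write $h=h_f$ and $R=\sum_y f(y)^2/h(y)^3$. For each $x$, apply lemma
\ref{lem:root} with $a_y=e^{-2\eps|x-y|}f(y)$, so that $A=h(x)^2$. Summing over
$x$ and using the upper bound in (\ref{eq:slow}), we get
\begin{equation}\label{eq:gain}
\Phi(f)-Q[\Phi(\xi f)]
\geq c\sum_{x,y}\frac{e^{-4\eps|x-y|}f(y)^2}{h(x)^3}
\geq c\,S(7\eps)\,R .
\end{equation}
On the other hand, write $h(x)=h(x)^2/h(x)$. The lower bound in
(\ref{eq:slow}) and the Cauchy--Schwarz inequality give
$$
\Phi(f)=\sum_{x,y}\frac{e^{-2\eps|x-y|}f(y)}{h(x)}
\leq S(\eps)\sum_y\frac{f(y)}{h(y)}
\leq S(\eps)\sqrt{R\,\Phi(f)} .
$$
Thus $R\geq\Phi(f)/S(\eps)^2$. We insert this in (\ref{eq:gain}) and note that
$S(7\eps)/S(\eps)^2\geq2\eps/63\geq\eps/32$ by (\ref{eq:S}).
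\end{proof}

Let $\mathcal G_n=\sigma(\eta(j,x):j\leq n,\ x\in\Z)$.

\begin{theorem}\label{th:super}
Take $\eps=c/64$. Then $(e^{\eps^2n}\Phi(w_n),\mathcal G_n)_{n\geq0}$ is a
supermartingale, and for all $n\geq0$,
\begin{equation}\label{eq:decay}
Q\big[\sqrt{W_n}\,\big]\leq\frac3\eps\,e^{-\eps^2n}.
\end{equation}
\end{theorem}

\begin{proof}
We have $\eps\in(0,1]$ and $c\,\eps/32=2\eps^2<1$. The function $w_n$ is
$\mathcal G_n$-measurable and has finite nonempty support, while $\xi_{n+1}$ is
a copy of $\xi$ independent of $\mathcal G_n$. By (\ref{eq:rec}) and lemmas
\ref{lem:env} and \ref{lem:walk},
$$
Q[\Phi(w_{n+1})\mid\mathcal G_n]
\leq(1-2\eps^2)\,\Phi(Tw_n)
\leq e^{-\eps^2}\Phi(w_n).
$$
Since $\Phi(w_0)=S(\eps)\leq3/\eps$, the bound (\ref{eq:decay}) follows from
(\ref{eq:major}).
\end{proof}

\begin{proof}[Proof of theorem \ref{mainth}]
By Jensen's inequality, $Q[\ln W_n]\leq2\ln Q[\sqrt{W_n}]$. Dividing by $n$ and
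using (\ref{eq:decay}), we find that for every $\beta>0$,
$$
p(\beta)\leq-2\eps^2=-\frac{c(\beta)^2}{2048}<0 .
$$
For the second assertion, let $\sigma^2=\lambda''(0)>0$ be the variance of
$\eta(1,0)$. As $\beta\downarrow0$,
\begin{align*}
m_2&=e^{\lambda(2\beta)-2\lambda(\beta)}-1=\sigma^2\beta^2+O(\beta^3),\\
m_3&=e^{\lambda(3\beta)-3\lambda(\beta)}-1-3m_2=O(\beta^3).
\end{align*}
The choice $t=1$ in (\ref{def:c}) gives
$c(\beta)\geq\sigma^2\beta^2/8+O(\beta^3)$, and so
$\limsup_{\beta\downarrow0}\beta^{-4}p(\beta)\leq-2^{-17}\sigma^4$.
\end{proof}

We close with two comments on the hypotheses.

\begin{rem}\rm
Exponential decay of $Q[\sqrt{W_n}]$ at a given $\beta>0$ needs no moment
assumption beyond $\lambda(\beta)<\infty$. Indeed, let $\bar\xi(y)$ be the
conditional expectation of $\xi(y)$ given ${\bf 1}_{\xi(y)>1}$. These variables
are i.i.d., positive, of mean one, and take exactly two values. By the
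conditional Jensen inequality, replacing $\xi$ by $\bar\xi$ can only increase
the left-hand side in lemma \ref{lem:root}. That lemma, and with it theorem
\ref{th:super}, therefore holds with $c>0$ computed from the moments of
$\bar\xi$.
\end{rem}

\begin{rem}\rm
The dimension matters only through the ratio $S(7\eps)/S(\eps)^2$. On $\Z^d$,
with the $\ell^1$ norm in the kernel, this ratio is raised to the power $d$.
The gain is then of order $\eps^d$, and it dominates the loss $\eps^2$ as
$\eps\downarrow0$ only when $d=1$. In particular, the argument does not recover
Lacoin's theorem \cite{La} that $\beta_c=0$ for $d=2$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BCT} Q. Berger, F. Caravenna, N. Turchi:
Strong disorder for Stochastic Heat Flow and 2D directed polymers.
Preprint, arXiv:2508.02478.

\bibitem{CH} P. Carmona, Y. Hu:
On the partition function of a directed polymer in a Gaussian random
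environment. {\it Probab. Theory Related Fields} {\bf 124} (2002), 431--457.

\bibitem{CSY} F. Comets, T. Shiga, N. Yoshida:
Directed polymers in a random environment: path localization and strong
disorder. {\it Bernoulli} {\bf 9} (2003), 705--723.

\bibitem{CV} F. Comets, V. Vargas:
Majorizing multiplicative cascades for directed polymers in random media.
{\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 2} (2006), 267--277.

\bibitem{CY} F. Comets, N. Yoshida:
Directed polymers in random environment are diffusive at weak disorder.
{\it Ann. Probab.} {\bf 34} (2006), 1746--1770.

\bibitem{La} H. Lacoin:
New bounds for the free energy of directed polymers in dimension $1+1$ and
$1+2$. {\it Comm. Math. Phys.} {\bf 294} (2010), 471--503; arXiv:0901.0699.

\bibitem{Li} T. M. Liggett:
{\it Interacting Particle Systems}. Springer, New York, 1985.

\bibitem{Na} M. Nakashima:
Free energy of directed polymers in random environment in $1+1$-dimension at
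high temperature. {\it Electron. J. Probab.} {\bf 24} (2019); arXiv:1611.04720.

\bibitem{Zy} N. Zygouras:
Directed polymers in a random environment: a review of the phase transitions.
{\it Stochastic Process. Appl.} {\bf 177} (2024); arXiv:2401.01757.

\end{thebibliography}

\end{document}
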